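\documentclass{amsart}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage[utf8]{inputenc}
\usepackage[unicode]{hyperref}

\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\Dp}{Dp}
\newcommand{\ED}{\mathcal{ED}_{\mathrm{fin}}}
\newcommand{\res}{\mathord{\upharpoonright}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{cor}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem*{claim}{Claim}

\title[AD families with no pseudocompact extension]{Almost disjoint families with no pseudocompact extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A maximal almost disjoint (MAD) family is called pseudocompact if the Vietoris hyperspace of its Mr\'owka--Isbell space is pseudocompact. We show that if $\cov^*(\ED)=\omega_1<\mathfrak b$, then some almost disjoint family of size $\mathfrak b$ has no pseudocompact extension, and some MAD family of size $\mathfrak a$ is not pseudocompact. Under this hypothesis, pseudocompact MAD families exist generically if and only if $\mathfrak b=\mathfrak c$. We deduce that generic existence can fail even when there is no MAD family of size less than $\mathfrak c$. Hence the hypothesis $\mathfrak b=\mathfrak c$ in a recent theorem of Rodrigues and Ynone cannot be weakened to $\mathfrak a=\mathfrak c$.
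\end{abstract}

\maketitle

\section{Introduction and notation}

An \emph{almost disjoint (AD) family} is an infinite family of infinite subsets of $\omega$ with pairwise finite intersections. A \emph{MAD family} is an AD family which is maximal under inclusion. The \emph{Mr\'owka--Isbell space} $\Psi(\mathcal A)$ has underlying set $\omega\cup\mathcal A$. The points of $\omega$ are isolated, and the basic neighborhoods of $A\in\mathcal A$ consist of the point $A$ together with a cofinite subset of $A$.

For a space $X$, let $\exp(X)$ be the set of its nonempty closed subsets with the \emph{Vietoris topology}. A subbase is given by the sets
$$U^-=\{L: L\cap U\neq\emptyset\}\quad\text{and}\quad U^+=\{L: L\subseteq U\},$$
for $U$ open in $X$. A MAD family $\mathcal A$ is \emph{pseudocompact} if $\exp(\Psi(\mathcal A))$ is pseudocompact. Pseudocompact MAD families \emph{exist generically} if each AD family of size less than $\mathfrak c$ is contained in one.

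The interest in these families comes from J. Ginsburg's question \cite{Gi} on how the pseudocompactness of $\exp(X)$ is related to that of $X^\omega$. M. Hru\v s\'ak, F. Hern\'andez-Hern\'andez and I. Mart\'inez-Ruiz \cite{HHM} proved that all MAD families are pseudocompact under $\mathfrak p=\mathfrak c$, and that some are not under $\mathfrak h<\mathfrak c$. O. Guzm\'an, M. Hru\v s\'ak, V. Rodrigues, S. Todor\v cevi\'c and A. Tomita then obtained the following.

\begin{theorem}[\cite{GHRTT}]\label{old}
\begin{enumerate}
\item Every MAD family is pseudocompact exactly when $\mathsf{MA}_{\mathfrak c}(\mathcal P(\omega)/\mathrm{fin})$ holds.
\item In some forcing extension there is a non-pseudocompact MAD family of size $\omega_2<\mathfrak c$. In that extension, generic existence fails.
\end{enumerate}
\end{theorem}

They also proved generic existence from a simple $P_{\mathfrak c}$-point. Recently V. Rodrigues and F. Ynone, improving on work of C. Corral and V. Rodrigues, found another sufficient condition.

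\begin{theorem}[\cite{RY}]\label{RY}
If $\mathfrak b=\mathfrak c$, then pseudocompact MAD families exist generically.
\end{theorem}

The obstruction in Theorem \ref{old}(2) is an AD family of size less than $\mathfrak c$ which is already maximal, and it is added by a forcing built for that purpose. No such obstruction exists if $\mathfrak a=\mathfrak c$. Since $\mathfrak b\leq\mathfrak a$, it is natural to ask whether $\mathfrak a=\mathfrak c$ is enough in Theorem \ref{RY}.

In this article we show that it is not. We first obtain both kinds of examples, maximal and non-extendible, from a relation between cardinal invariants. Let $\Delta=\{(n,k)\in\omega\times\omega:k\leq n\}$. Its \emph{columns} and \emph{rows} are
$$\Delta_n=\{(n,k):k\leq n\}\quad\text{and}\quad R_k=\{(n,k):n\geq k\}.$$
A \emph{selector} is a subset of $\Delta$ with at most one point in each column. The selectors generate the ideal $\ED$. The cardinal $\cov^*(\ED)$ is the least size of a family of selectors such that each infinite subset of $\Delta$ has infinite intersection with one of them (see \cite{HMM}).

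\begin{theorem}\label{main}
Assume $\cov^*(\ED)=\omega_1<\mathfrak b$. Then:
\begin{enumerate}
\item There is an AD family of size $\mathfrak b$ which is not contained in any pseudocompact MAD family.
\item There is a non-pseudocompact MAD family of size $\mathfrak a$.
\item Pseudocompact MAD families exist generically if and only if $\mathfrak b=\mathfrak c$.
\end{enumerate}
\end{theorem}

The size in (2) is the least possible. In (1), one fixed sequence witnesses that no extension is pseudocompact, and for families with this property the size $\mathfrak b$ is also the least possible (Proposition \ref{small}). We then check the hypothesis in S. Shelah's model for $\mathfrak d<\mathfrak a$.

\begin{theorem}\label{model}
It is relatively consistent with {\sf ZFC} that $\mathfrak a=\mathfrak c$ and pseudocompact MAD families do not exist generically. More precisely, assume {\sf GCH} and let $\omega_1<\mu<\lambda$ be regular. In some c.c.c.\ extension, $\mathfrak b=\mathfrak d=\mu$, $\mathfrak a=\mathfrak c=\lambda$, and there is an AD family of size $\mu$ which is not contained in any pseudocompact MAD family.
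\end{theorem}

Theorem \ref{main} also gives a short proof of Theorem \ref{old}(2), included at the end. These results do not decide whether a pseudocompact MAD family exists in {\sf ZFC}, a problem posed in \cite{HHM}. We also leave open whether $\cov^*(\ED)<\mathfrak b$ suffices in Theorem \ref{main}, and whether $\mathfrak s=\mathfrak c$ implies generic existence.

\medskip

We use \cite{Bl} as a reference for cardinal invariants. In particular, $\mathfrak b$ is regular, $\omega_1\leq\mathfrak b\leq\mathfrak a$, and $\mathfrak b\leq\non(\mathcal M)$, where $\non(\mathcal M)$ is the least size of a non-meager set of reals. We consider AD families on any countably infinite set. We say that $X$ \emph{hits} $Y$ if $X\cap Y$ is infinite, and write $X\perp\mathcal A$ if $X$ hits no member of $\mathcal A$. The ideal generated by a family $\mathcal A$ and the finite sets is $\mathcal I(\mathcal A)$. Each natural number is the set of its predecessors.

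\section{Accumulation points of sequences of finite sets}

A \emph{fin-sequence} is a sequence $F=(F_n:n\in\omega)$ of pairwise disjoint nonempty finite subsets of the underlying countable set. An \emph{accumulation point} of $F$ is a point of the hyperspace each of whose neighborhoods contains $F_n$ for infinitely many $n$. When $F$ is clear from the context, we write $I_A=\{n:A\cap F_n\neq\emptyset\}$.

\begin{proposition}[{\cite[Proposition 2.1]{RT}}]\label{criterion}
For an AD family $\mathcal A$, the space $\exp(\Psi(\mathcal A))$ is pseudocompact if and only if each fin-sequence has an accumulation point in it.
\end{proposition}

Our examples use the fin-sequence $(\Delta_n:n\in\omega)$. As in \cite[Section 4]{GHRTT}, we show that an accumulation point can be neither small nor large. There, small points are excluded by forcing that any $\omega_1$ selectors are almost disjoint from a single total function below the diagonal. That statement is false if $\cov^*(\ED)=\omega_1$. Instead, we put the rows into the family and use the diagonalization behind $\mathfrak b\leq\mathfrak a$, a version of which also appears in \cite{RY}.

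\begin{lemma}\label{rows}
Let $\mathcal A$ be an AD family on $\Delta$ with $R_k\in\mathcal A$ for all $k$. If $L$ is an accumulation point of $(\Delta_n:n\in\omega)$ in $\exp(\Psi(\mathcal A))$, then $L\subseteq\mathcal A$, the family $\{I_A:A\in L\}$ is contained in a free ultrafilter, and $|L|\geq\mathfrak b$.
\end{lemma}

\begin{proof}
For $x\in\Delta$, the open set $\{x\}^-$ contains just one column, so $x\notin L$. If $A_0,\dots,A_l\in L$, then $\bigcap_{i\leq l}(\{A_i\}\cup A_i)^-$ is a neighborhood of $L$, so $\bigcap_{i\leq l}I_{A_i}$ is infinite. This gives the first two assertions.

Suppose $|L|<\mathfrak b$. If $A\in L$ is not a row, it hits no row, so there is $g_A\in\omega^\omega$ such that $(n,k)\notin A$ whenever $n\geq g_A(k)$. Let $g$ be a strictly increasing function with $g_A\leq^*g$ for all these $A$. Put
$$f(n)=\max\{k:g(k)\leq n\}$$
for $n\geq g(0)$, and $f(n)=0$ otherwise. Then $f(n)\leq n$ and $f(n)\to\infty$, so the graph $G$ of $f$ is a subset of $\Delta$ which hits no row. If $A\in L$ is not a row, then $g_A(f(n))\leq g(f(n))\leq n$ for all large $n$, so $G$ does not hit $A$ either. Thus $U=L\cup(\Delta\setminus G)$ is open. The neighborhood $U^+$ of $L$ contains no column, which is a contradiction.
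\end{proof}

\begin{cor}\label{bad}
Let $\mathcal S$ be a family of fewer than $\mathfrak b$ selectors, and let $\mathcal A\subseteq\mathcal I(\mathcal S)$ be an AD family with $R_k\in\mathcal A$ for all $k$. Then $(\Delta_n:n\in\omega)$ has no accumulation point in $\exp(\Psi(\mathcal A))$.
\end{cor}

\begin{proof}
Suppose $L$ is an accumulation point, and let $p$ be a free ultrafilter containing $I_A$ for each $A\in L$. Each $A\in L$ is almost covered by finitely many members of $\mathcal S$, so there is $S(A)\in\mathcal S$ with $I_{A\cap S(A)}\in p$. If $S(A)=S(B)=S$, then, since $S$ is a selector,
$$I_{A\cap B\cap S}=I_{A\cap S}\cap I_{B\cap S}\in p,$$
and so $A=B$. Hence $|L|\leq|\mathcal S|<\mathfrak b$, contrary to Lemma \ref{rows}.
\end{proof}

Next we show that fewer than $\mathfrak b$ sets can never prevent a given fin-sequence from accumulating. The device of attaching a set $T$ with large $I_T$ to each new member of the family is also used in \cite{RY}.

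\begin{proposition}\label{small}
Let $\mathcal D$ be an AD family of size less than $\mathfrak b$ and let $F$ be a fin-sequence. There is a MAD family $\mathcal A\supseteq\mathcal D$ such that $F$ has an accumulation point in $\exp(\Psi(\mathcal A))$.
\end{proposition}

\begin{proof}
Write $F[X]=\bigcup_{n\in X}F_n$. Since $|\mathcal D|<\mathfrak a$, each set outside $\mathcal I(\mathcal D)$ has an infinite subset $E\perp\mathcal D$. We first find a MAD family $\mathcal A\supseteq\mathcal D$ and an infinite $X\subseteq\omega$ such that
\begin{equation}\label{full}
X\subseteq I_A\text{ for every }A\in\mathcal A\setminus\mathcal D\text{ which hits }F[X].
\end{equation}

\smallskip
\emph{Case 1. There are an infinite $X'$ and $D\in\mathcal I(\mathcal D)$ such that $E=F[X']\setminus D$ satisfies $E\perp\mathcal D$.}

If $E$ is finite, take $X=X'$ and any MAD family containing $\mathcal D$. Otherwise take $X=I_E$ and any MAD family containing $\mathcal D\cup\{E\}$.

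\smallskip
\emph{Case 2. There are no such $X'$ and $D$.}

Then $F[X']\setminus E\notin\mathcal I(\mathcal D)$ whenever $X'$ is infinite and $E\perp\mathcal D$. So we can recursively choose pairwise disjoint infinite sets $E_k\subseteq F[\omega]$ with $E_k\perp\mathcal D$ and $I_{E_{k+1}}\subseteq I_{E_k}$. For $D\in\mathcal D$, choose $g_D\in\omega^\omega$ such that $D\cap F_n\cap\bigcup_{j\leq k}E_j=\emptyset$ for $n\geq g_D(k)$. Let $g$ eventually dominate every $g_D$. Choose $n_0<n_1<\cdots$ with $n_k\in I_{E_k}$ and $n_k\geq g(k)$, and put
$$X=\{n_k:k\in\omega\},\qquad G_k=F_{n_k}\cap\bigcup_{j\leq k}E_j.$$
Then $|G_k|>k$ and $\bigcup_kG_k\perp\mathcal D$.

Fix integers $l_k\to\infty$ and injections $i_k:2^{l_k}\to G_k$. The sets $\{i_k(z\res l_k):k\in\omega\}$, for $z\in2^\omega$, form an AD family $\mathcal T$ of size $\mathfrak c$, and $I_T=X$ for each $T\in\mathcal T$. Extend $\mathcal D\cup\mathcal T$ to a MAD family by adding a family $\mathcal B$ of further sets, and fix an injection $t:\mathcal B\to\mathcal T$. Replacing each pair $B,t(B)$ by its union gives a MAD family $\mathcal A\supseteq\mathcal D$ satisfying \eqref{full}.

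\smallskip
In either case, let $p$ be a free ultrafilter containing $X$, and let $L=\{A\in\mathcal A:I_A\in p\}$.

\begin{claim}
If $Z\in p$, $Z\subseteq X$ and $y_n\in F_n$ for $n\in Z$, then $Y=\{y_n:n\in Z\}$ hits a member of $L$.
\end{claim}

If $Y$ hits a member of $\mathcal A\setminus\mathcal D$, this follows from \eqref{full}. Otherwise, by maximality, $Y$ has no infinite subset $E\perp\mathcal D$. So $Y\in\mathcal I(\mathcal D)$, and $\{n\in Z:y_n\in D\}\in p$ for some $D\in\mathcal D$. This $D$ proves the claim.

In particular, $L$ is nonempty. Like any subset of $\mathcal A$, it is closed. Let $U\subseteq\Psi(\mathcal A)$ be open. If $A\in L\cap U$, then $F_n\in U^-$ for almost all $n\in I_A$, so $\{n:F_n\in U^-\}\in p$. If $L\subseteq U$, then $\{n:F_n\in U^+\}\in p$, since otherwise points $y_n\in F_n\setminus U$ would contradict the claim. Hence $L$ is an accumulation point of $F$.
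\end{proof}

\section{Failure of generic existence}

In this section we prove Theorem \ref{main}. Given a family $\mathcal S$ witnessing $\cov^*(\ED)=\omega_1$, we build a small AD family all of whose extensions are contained in $\mathcal I(\mathcal S)$. We begin with a special case of a result from \cite{HMM}.

\begin{lemma}\label{nonM}
If $\cov^*(\ED)\leq\mathfrak b$, then $\non(\mathcal M)=\mathfrak b$.
\end{lemma}

\begin{proof}
By Bartoszy\'nski's theorem \cite{Ba}, $\non(\mathcal M)$ is the least size of a family in $\omega^\omega$ such that each $h\in\omega^\omega$ agrees infinitely often with some member of it. Let $\mathcal G$ be a family of at most $\mathfrak b$ total functions whose graphs witness $\cov^*(\ED)\leq\mathfrak b$. Let $\mathcal F$ be an unbounded family of $\mathfrak b$ strictly increasing functions. Given $h$, choose $f\in\mathcal F$ with $h(k)<f(k)$ for infinitely many $k$. The corresponding points $(f(k),h(k))$ form an infinite subset of $\Delta$, which is hit by the graph of some $g\in\mathcal G$. Then $g\circ f$ agrees with $h$ infinitely often.
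\end{proof}

Let $(C_k:k\in\omega)$ be a partition of a countable set $S$, with finite and empty pieces allowed. Call $Y\subseteq S$ \emph{transversal} if it hits no piece, and \emph{wide} if it hits infinitely many pieces.

\begin{lemma}\label{partition}
Let $(C_k:k\in\omega)$ be a partition of a countable set $S$.
\begin{enumerate}
\item If $\non(\mathcal M)=\mathfrak b$, there is a family of at most $\mathfrak b$ pairwise almost disjoint infinite transversal sets such that every wide set hits one of them.
\item There is a family of at most $\mathfrak a$ pairwise almost disjoint infinite transversal sets such that every infinite transversal set hits one of them.
\end{enumerate}
\end{lemma}

Before proving the lemma, we derive the theorem from it.

\begin{proof}[Proof of Theorem \ref{main}]
Fix a family of selectors $\mathcal S=\{S_\gamma:\gamma<\omega_1\}$ such that each infinite subset of $\Delta$ hits some $S_\gamma$, and $S_k=R_k$ for $k<\omega$. For $\omega\leq\delta<\omega_1$, enumerate $\{S_\gamma:\gamma<\delta\}$ as $\{T^\delta_k:k\in\omega\}$ and put
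$$C^\delta_k=(S_\delta\cap T^\delta_k)\setminus\bigcup_{j<k}T^\delta_j.$$
The rows cover $\Delta$, so $(C^\delta_k:k\in\omega)$ is a partition of $S_\delta$. A subset of $S_\delta$ is transversal for this partition if and only if it hits no $S_\gamma$ with $\gamma<\delta$.

\smallskip
(1) By Lemma \ref{nonM}, we may apply Lemma \ref{partition}(1) to the partition of $S_\delta$. Let $\mathcal D_\delta$ be the resulting family, and put
$$\mathcal D=\{R_k:k\in\omega\}\cup\bigcup_{\omega\leq\delta<\omega_1}\mathcal D_\delta.$$
The members of $\mathcal D_\delta$ are contained in $S_\delta$ and hit no earlier $S_\gamma$. So $\mathcal D$ is an AD family, $\mathcal D\subseteq\mathcal I(\mathcal S)$ and $|\mathcal D|\leq\mathfrak b$.

\begin{claim}
Every $Y\subseteq\Delta$ with $Y\notin\mathcal I(\mathcal S)$ hits a member of $\mathcal D$.
\end{claim}

\begin{proof}[Proof of the claim]
Recursively, let $\gamma_n$ be the least ordinal for which
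$$Y_n=S_{\gamma_n}\cap\Bigl(Y\setminus\bigcup_{i<n}S_{\gamma_i}\Bigr)$$
is infinite. It exists because the set in parentheses is infinite. The sets $Y_n$ are pairwise disjoint, the sequence $(\gamma_n:n\in\omega)$ is strictly increasing, and $Y_n$ hits no $S_\gamma$ with $\gamma<\gamma_n$.

We show that some $S_\gamma$ hits infinitely many $Y_n$. If not, for each $\gamma<\omega_1$ there is $h_\gamma\in\omega^\omega$ such that $S_\gamma\cap Y_n\subseteq\bigcup_{m<h_\gamma(n)}\Delta_m$ for almost all $n$. As $\omega_1<\mathfrak b$, some $h$ eventually dominates every $h_\gamma$. Pick $y_n\in Y_n\setminus\bigcup_{m<h(n)}\Delta_m$. Then $\{y_n:n\in\omega\}$ is infinite and hits no $S_\gamma$, which is impossible.

Let $\delta$ be the \emph{least} ordinal such that $S_\delta$ hits infinitely many $Y_n$. If $\delta\leq\gamma_m$, then $S_\delta$ hits no $Y_n$ with $n>m$. Therefore $\delta>\gamma_m$ for all $m$, and in particular $\delta\geq\omega$.

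We check that $Y\cap S_\delta$ is wide for the partition of $S_\delta$. Fix $l\in\omega$. By the minimality of $\delta$, each of $T^\delta_0,\dots,T^\delta_l$ hits only finitely many $Y_n$. Choose $n$ such that $Y_n$ hits $S_\delta$ and hits none of these sets. Since $S_{\gamma_n}=T^\delta_j$ for some $j$, the infinite set $Y_n\cap S_\delta$ is contained in $C^\delta_0\cup\dots\cup C^\delta_j$. So it hits some $C^\delta_k$, and necessarily $k>l$. Thus $Y\cap S_\delta$ is wide, and it hits a member of $\mathcal D_\delta$.
\end{proof}

By the claim, every AD family $\mathcal A\supseteq\mathcal D$ is contained in $\mathcal I(\mathcal S)$. By Corollary \ref{bad}, the sequence of columns has no accumulation point in $\exp(\Psi(\mathcal A))$. So this space is not pseudocompact, by Proposition \ref{criterion}. Finally, $|\mathcal D|=\mathfrak b$ by Proposition \ref{small}.

\smallskip
(2) Let $\mathcal A_\delta$ be given by Lemma \ref{partition}(2) for the partition of $S_\delta$, and put
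$$\mathcal A=\{R_k:k\in\omega\}\cup\bigcup_{\omega\leq\delta<\omega_1}\mathcal A_\delta.$$
As before, $\mathcal A\subseteq\mathcal I(\mathcal S)$ is an AD family, and $|\mathcal A|\leq\mathfrak a$. Given an infinite $Y\subseteq\Delta$, let $\delta$ be least such that $Y$ hits $S_\delta$. If $\delta<\omega$, then $Y$ hits a row. Otherwise $Y\cap S_\delta$ is infinite and transversal, so it hits a member of $\mathcal A_\delta$. Hence $\mathcal A$ is a MAD family of size $\mathfrak a$. It is not pseudocompact by Corollary \ref{bad} and Proposition \ref{criterion}.

\smallskip
(3) If $\mathfrak b<\mathfrak c$, apply (1). If $\mathfrak b=\mathfrak c$, apply Theorem \ref{RY}.
\end{proof}

It remains to prove Lemma \ref{partition}. Part (2) is folklore. Families as in part (1) have been studied in connection with the convergence property $\alpha_3$ (see \cite{Ny,CH}), and we include a proof without claiming that the statement is new. Its use of the limit stages of an unbounded chain follows B. Balcar, J. Do\v ck\'alkov\'a and P. Simon \cite{BDS}.

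\begin{proof}[Proof of Lemma \ref{partition}]
(1) We may assume $S\subseteq\omega$. Fix an unbounded, $\leq^*$-increasing sequence $(f_\alpha:\alpha<\mathfrak b)$ of strictly increasing functions. Since the functions are increasing, their restrictions to any infinite set are still unbounded. Put
$$B_\alpha=\bigcup_{k\in\omega}\bigl(C_k\cap f_\alpha(k)\bigr).$$
These sets are transversal and $\subseteq^*$-increasing.

Let $Y$ be wide and $\alpha<\mathfrak b$. The function $k\mapsto\min((Y\cap C_k)\setminus f_\alpha(k))$ is defined whenever $Y$ hits $C_k$. It is exceeded infinitely often by some $f_{\alpha'}$, and then $Y\cap B_{\alpha'}\setminus B_\alpha$ is infinite. Taking closure points, we obtain a club $\Gamma(Y)\subseteq\mathfrak b$ such that
$$Y\cap B_\delta\setminus B_\alpha\text{ is infinite whenever }\alpha<\delta\in\Gamma(Y).$$

Let $W$ be the set of ordinals below $\mathfrak b$ of cofinality $\omega$. For $\delta\in W$, fix an increasing sequence $(\delta_n:n\in\omega)$ cofinal in $\delta$, and for $\beta<\mathfrak b$ put
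$$M_{\delta,\beta}=\bigcup_{n\in\omega}\Bigl(\bigl(B_\delta\cap f_\beta(n)\bigr)\setminus\bigcup_{i\leq n}B_{\delta_i}\Bigr).$$
These sets have the following properties:
\begin{enumerate}
\item[(a)] $M_{\delta,\beta}\subseteq B_\delta$, and $M_{\delta,\beta}$ hits no $B_\alpha$ with $\alpha<\delta$.
\item[(b)] If $\beta<\beta'$, then $M_{\delta,\beta}\subseteq^*M_{\delta,\beta'}$.
\item[(c)] If $Y$ is wide and $\delta\in W\cap\Gamma(Y)$, then $Y$ hits $M_{\delta,\beta}$ for some $\beta$.
\end{enumerate}
Property (a) holds because $M_{\delta,\beta}\cap B_{\delta_n}\subseteq f_\beta(n)$, and (b) holds because $f_\beta\leq^*f_{\beta'}$. For (c), choose $g(n)\geq n$ in $Y\cap B_\delta\setminus\bigcup_{i\leq n}B_{\delta_i}$, and take $\beta$ with $g(n)<f_\beta(n)$ for infinitely many $n$.

We now shrink the sets $M_{\delta,\beta}$ to make them almost disjoint. Using $\non(\mathcal M)=\mathfrak b$, fix a non-meager set $\{z_\beta:\beta<\mathfrak b\}\subseteq2^\omega$, enumerated without repetitions. Fix also a non-meager set $E\subseteq\prod_{k\in\omega}2^k$ of size $\mathfrak b$, where $2^k$ is the set of binary sequences of length $k$. Splitting $W$ into $\mathfrak b$ stationary sets, choose $e_\delta\in E$ for $\delta\in W$ so that each member of $E$ is chosen stationarily often. Define
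$$A_{\delta,\beta}=M_{\delta,\beta}\cap\bigcup\{C_k:e_\delta(k)=z_\beta\res k\}.$$
By (a), these sets are transversal, and two of them with different first indices are almost disjoint. If $\beta\neq\beta'$, then $A_{\delta,\beta}\cap A_{\delta,\beta'}$ is transversal and contained in finitely many pieces, so it is finite. The required family consists of those $A_{\delta,\beta}$ which are infinite.

To see this, let $Y$ be wide. For comeager many $e\in\prod_k2^k$, all of the sets
$$Y_t=Y\cap\bigcup\{C_k:t\subseteq e(k)\}\qquad(t\in2^{<\omega})$$
are wide. Fix such an $e$ in $E$, and choose $\delta\in W\cap\bigcap_t\Gamma(Y_t)$ with $e_\delta=e$. By (b) and (c), there is $\beta_0<\mathfrak b$ such that every $Y_t$ hits $M_{\delta,\beta_0}$. Let
$$K=\{k:Y\cap M_{\delta,\beta_0}\cap C_k\neq\emptyset\}.$$
Since $M_{\delta,\beta_0}$ is transversal, for each $t$ there are infinitely many $k\in K$ with $t\subseteq e(k)$. Consequently,
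$$H=\{z\in2^\omega:e(k)=z\res k\text{ for infinitely many }k\in K\}$$
is a dense $G_\delta$ set. The set $\{z_\beta:\beta<\beta_0\}$ is meager, so $z_\beta\in H$ for some $\beta\geq\beta_0$. By (b), $Y$ hits $A_{\delta,\beta}$.

\smallskip
(2) Let $S'$ be the union of the finite pieces, and put $S'$ in the family if it is infinite. If only finitely many pieces are infinite, each transversal set is almost contained in $S'$, and we are done. Otherwise take a MAD family on $\omega$ of size $\mathfrak a$. After finite modifications, countably many of its members form a partition of $\omega$. Choose a bijection from $\omega$ onto $S\setminus S'$ which carries these members onto the infinite pieces, and add the images of all the other members to the family.
\end{proof}

\section{A model with \texorpdfstring{$\mathfrak a=\mathfrak c$}{a=c}}

Here we prove Theorem \ref{model}. The forcing is Shelah's, so we only have to verify that it keeps $\cov^*(\ED)$ equal to $\omega_1$. The method is the one used to preserve splitting families, and general preservation theorems of this kind can be found in \cite{FM}.

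Call a sequence of selectors $(S_\eta:\eta<\omega_1)$ \emph{eventually hitting} if each infinite subset of $\Delta$ hits $S_\eta$ for all but countably many $\eta$. Such a sequence witnesses $\cov^*(\ED)=\omega_1$. One exists under {\sf CH}: enumerate the infinite subsets of $\Delta$ as $\{Z_\xi:\xi<\omega_1\}$, and choose a selector $S_\eta$ which hits the countably many $Z_\xi$ with $\xi<\eta$. A c.c.c.\ forcing \emph{preserves} the sequence if it forces that the sequence is still eventually hitting.

J. Baumgartner and P. Dordal proved the following for arbitrary subsets of a countable set. In their terminology, the complements form an \emph{eventually narrow} sequence.

\begin{proposition}[\cite{BD}]\label{hechler}
Hechler forcing $\mathbb D$ preserves every eventually hitting sequence.
\end{proposition}

We also need the standard argument for limits.

\begin{lemma}\label{limit}
Let a c.c.c.\ forcing $\mathbb P$ be the union of a countable directed family of complete suborders. If each of them preserves an eventually hitting sequence $(S_\eta:\eta<\omega_1)$, then so does $\mathbb P$.
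\end{lemma}

\begin{proof}
Enumerate the suborders as $\{\mathbb P_n:n\in\omega\}$. Let $\dot Z$ name an infinite subset of $\Delta$ and let $G\subseteq\mathbb P$ be generic. Suppose that $\dot Z[G]\cap S_\eta$ is finite for uncountably many $\eta$. Then there are $n\in\omega$ and a finite $u\subseteq\Delta$ such that, for uncountably many $\eta$, some $q_\eta\in G_n=G\cap\mathbb P_n$ forces in $\mathbb P$ that $\dot Z\cap S_\eta\subseteq u$.

In $V[G_n]$, let $Z'$ be the set of $x\in\Delta$ such that some condition of $\mathbb P$ compatible with every member of $G_n$ forces $x\in\dot Z$. Then $Z'\supseteq\dot Z[G]$, so $Z'$ is infinite. But $Z'\cap S_\eta\subseteq u$ for each of the above $\eta$. This contradicts the hypothesis on $\mathbb P_n$.
\end{proof}

\begin{theorem}[Shelah \cite{Sh}; see also \cite{Br}]\label{shelah}
Assume {\sf GCH} and let $\omega_1<\mu<\lambda$ be regular. There is a c.c.c.\ iteration $\mathbb P$ of Hechler forcing along a template which forces $\mathfrak b=\mathfrak d=\mu$ and $\mathfrak a=\mathfrak c=\lambda$.
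\end{theorem}

We recall the features of $\mathbb P$ that we use, in J. Brendle's presentation \cite{Br}. The template is a linear order $\Lambda$ together with families $\mathcal I_x$ of subsets of $\{y\in\Lambda:y<x\}$, for $x\in\Lambda$. The families $\mathcal I_x$ increase with $x$, contain all finite subsets of $\{y:y<x\}$, and are closed under finite unions. For $A\subseteq\Lambda$, write $\mathcal I_x\res A=\{B\cap A:B\in\mathcal I_x\}$. A forcing $\mathbb P\res A$ is defined for each $A\subseteq\Lambda$ by recursion on an ordinal rank $\Dp(A)$. Here $\mathbb P\res\emptyset$ is trivial, $\mathbb P=\mathbb P\res\Lambda$, and the following hold.

\begin{enumerate}
\item[(T1)] If $A\subseteq A'$, then $\mathbb P\res A$ is a complete suborder of $\mathbb P\res A'$. Each real added by $\mathbb P$ is added by $\mathbb P\res A$ for some countable $A$.
\item[(T2)] For nonempty $A$, the forcing $\mathbb P\res A$ is the directed union of the forcings $\mathbb P\res(B\cup\{x\})$, where $x\in A$ and $B\in\mathcal I_x\res A$. For such $x$ and $B$, we have $\Dp(B)<\Dp(A)$, and $\mathbb P\res(B\cup\{x\})$ is equivalent to $(\mathbb P\res B)*\dot{\mathbb D}$.
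\item[(T3)] The elements of $\Lambda$ are finite sequences. Each member of $\mathcal I_x$ is a finite union of singletons, of initial segments $\Lambda_\alpha$ with $\alpha<\mu$, and of certain intervals $J_{t^\frown\xi}$, where $t\in\Lambda$ and $\xi$ is an ordinal. The sets $\Lambda_\alpha$ increase with $\alpha$. For fixed $t$, the sets $J_{t^\frown\xi}$ increase with $\xi$ and consist of sequences extending $t$.
\end{enumerate}

\begin{lemma}\label{template}
The forcing $\mathbb P$ preserves every eventually hitting sequence.
\end{lemma}

\begin{proof}
Let $A\subseteq\Lambda$ be countable. We first note that each $\mathcal I_x\res A$ is countable. A family of subsets of $A$ which is well-ordered by inclusion is countable. So by (T3) there are only countably many sets $\Lambda_\alpha\cap A$, and for each $t$ only countably many sets $J_{t^\frown\xi}\cap A$. The latter are empty unless $t$ is one of the countably many initial segments of elements of $A$.

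Now fix an eventually hitting sequence. We show by induction on $\Dp(A)$ that $\mathbb P\res A$ preserves it for each countable $A$. This is clear for $A=\emptyset$. If $x\in A$ and $B\in\mathcal I_x\res A$, then $\mathbb P\res B$ preserves the sequence by the inductive hypothesis. By Proposition \ref{hechler}, applied in the extension by $\mathbb P\res B$, so does $\mathbb P\res(B\cup\{x\})$. There are countably many such pairs $(x,B)$, so (T2) and Lemma \ref{limit} complete the induction.

By (T1), every subset of $\Delta$ in the final extension belongs to the extension by some $\mathbb P\res A$ with $A$ countable. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{model}]
Force with the partial order of Theorem \ref{shelah}. The ground model has an eventually hitting sequence, which is preserved by Lemma \ref{template}. So the extension satisfies
$$\cov^*(\ED)=\omega_1<\mathfrak b=\mathfrak d=\mu<\mathfrak a=\mathfrak c=\lambda.$$
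Now apply Theorem \ref{main}(1).
\end{proof}

Finally, we show how Theorem \ref{old}(2) follows from Theorem \ref{main}(2). Let $\mathcal J$ be a proper ideal on $\omega$ containing the finite sets. It is \emph{nowhere tall} if each set outside $\mathcal J$ has an infinite subset which hits no member of $\mathcal J$. Let $\mathbb L(\mathcal J)$ be the $\sigma$-centered forcing of Laver trees in which the set of successors of each node extending the stem belongs to the dual filter. The range of its generic function hits no member of $\mathcal J$, and hits every ground model set outside $\mathcal J$.

By a result of Brendle and Hru\v s\'ak \cite{BH}, if $\mathcal J$ is nowhere tall, then $\mathbb L(\mathcal J)$ \emph{strongly preserves $\omega$-hitting}. That is, for each name $\dot Z$ for an infinite subset of $\omega$, there are countably many infinite sets such that any ground model set hitting all of them is forced to hit $\dot Z$. In particular, $\mathbb L(\mathcal J)$ preserves eventually hitting sequences.

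\begin{cor}
It is consistent that $\cov^*(\ED)=\omega_1$ and $\mathfrak b=\mathfrak a=\omega_2<\mathfrak c$. Every such model has a non-pseudocompact MAD family of size $\omega_2$.
\end{cor}

\begin{proof}
Start with a model of {\sf CH}, an eventually hitting sequence and a countable AD family. Perform a finite support iteration whose length is the ordinal sum $\omega_3+\omega_2$. Use Hechler forcing except at the odd stages above $\omega_3$.

At such a stage, let $\mathcal B$ be the AD family built so far. If it is maximal, do nothing. Otherwise let $\mathcal J$ be the ideal of sets which hit no $Y\perp\mathcal B$. This ideal is proper and nowhere tall, and it contains $\mathcal B$. Force with $\mathbb L(\mathcal J)$ and add the range of the generic function to $\mathcal B$. The new member hits each infinite $Y\perp\mathcal B$ of the preceding model.

Every real appears at an intermediate stage, so the final family is MAD, and it has size at most $\omega_2$. The Hechler reals give $\mathfrak b\geq\omega_2$ and $\mathfrak c\geq\omega_3$. The eventually hitting sequence is preserved at successor stages by the results quoted above. It is preserved at limits of countable cofinality by Lemma \ref{limit}, and at the other limits because no new reals appear there. The last assertion follows from Theorem \ref{main}(2).
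\end{proof}

\end{document}
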